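# U-duality multiplets and mass formulae for arbitrary charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the U-duality invariant mass formulae of Obers and Pioline from 1/2- and 1/4-BPS charges to all charges of M-theory on $T^7$, for any metric and gauge background. We obtain in closed form the least total mass of 1/2-BPS constituents carrying a given charge. A single inequality decides whether it reaches the Bogomolny bound; when it does not, the minimum is reached by two explicit constituents. On $T^8$ we derive a mass formula valid down to 1/16-BPS charges. We then classify all orbits of $E_{7(7)}(\mathbb Z)$ on the charge lattice, which was an open problem for 1/8-BPS and non-BPS charges. The known arithmetic invariants do not suffice, and become complete after adding one residue class. As an application, the conjectured degeneracy formula of Maldacena, Moore and Strominger is shown to have a unique U-duality invariant extension to all primitive charges.

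## 1 Introduction

### 1.1 Setting and results

The particle charges $m$ of M-theory on $T^d$ form a lattice acted upon by the U-duality group $E_{d(d)}(\mathbb Z)$. For $d\le7$, Obers and Pioline [1] obtained the mass $\mathcal M_0(m)$ of a 1/2-BPS state on a skew torus with arbitrary gauge potentials. Their formula holds on the cone $X$ of charges obeying a multiplet of quadratic constraints $k(m)=0$. They also found the correction for 1/4-BPS states, but gave no invariant formula beyond that case. On $T^7$ these two families have dimensions 28 and 45, out of 56.

The Bogomolny bound $\mathcal M_{\rm BPS}$ for a generic charge has since been written in invariant form [2,3], and the orbits of the continuous group are known [4,5]. Two questions remain.

The first is whether the bound is attained, and what replaces it when it is not. If the quartic invariant $\Delta(m)$ is negative there is no single-centre BPS black hole, but supersymmetric composites exist in parts of moduli space. They have been studied for prescribed constituents [6–10]. We shall minimise over all constituents, and compute the *threshold mass*

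$$\mathcal M(m)=\min\Big\{\sum_i\mathcal M_0(m_i)\ :\ m=\sum_i m_i,\quad m_i\in X\Big\}.\tag{1.1}$$

The $m_i$ are real here. Integer constituents give the same answer at large charge (Subsection 3.4). Below, $z$ is the $8\times8$ central charge matrix and $T(m)$ is the cubic covariant, both normalised in Section 2.

**Result 1.** *On $T^7$, define the U-duality invariant*

$$S=2\mathcal M_{\rm BPS}^4-4\mathcal M_{\rm BPS}^2\,\mathcal M_0^2+2\,{\rm Re}\,{\rm Pf}\,z .\tag{1.2}$$

*If $S<0$ then $\Delta<0$. For every charge and every background,*

$$\mathcal M(m)=\begin{cases}\mathcal M_{\rm BPS}(m),& S\ge0,\\[2pt] \mathcal M_0(m_+)+\mathcal M_0(m_-)>\mathcal M_{\rm BPS}(m),& S<0,\end{cases}\qquad m_\pm=\frac12\Big(m\pm\frac{T(m)}{\sqrt{-\Delta}}\Big).\tag{1.3}$$

*Three constituents always suffice.*

**Result 2.** *On $T^8$, let $m$ be conjugate under $E_{8(8)}(\mathbb R)$ to a combination of momenta and membranes. In any background, an $SO(16)$ rotation brings the dressed charge to a momentum $p$ and a membrane charge $\omega$, and*

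$$\mathcal M=\mathcal M_{\rm BPS}=\sup_{v\in\mathbb R^8,\ |v|<1}\Big[v\cdot p+\sqrt{1-v^2}\;\|\Lambda_v\omega\|\Big].\tag{1.4}$$

*Here $\Lambda_v$ stretches the direction of $v$ by $(1-v^2)^{-1/2}$, and $\|\cdot\|$ is the sum of the moduli of the four skew eigenvalues.*

The second question is which integer charges belong to the same multiplet. On $T^7$, Krutelevich [11] answered it for 1/2-BPS, 1/4-BPS and so-called projective charges. Several greatest-common-divisor invariants are known [11–13], but the general case was left open there and in [14,15]. We write

$$[\beta;a_1,a_2,a_3]$$

for the charge of one D6-brane with D0 charge $\beta$ and D2 charges $a_i$ on three complementary two-tori.

**Result 3.** *Every non-zero integer charge on $T^7$ is U-dual to exactly one of*

$$\begin{aligned}&n\,[0;f_1,0,0],&& n\ge1,\ \ f_1\ge0,\\ &n\,[f_2b;\,f_1,f_2,f_2c],&& n,f_1,f_2\ge1,\ \ f_1\mid f_2,\ \ -f_1<b\le f_1,\ \ c\in\mathbb Z .\end{aligned}\tag{1.5}$$

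*The integers in (1.5) are determined by $\gcd(m)$, $\Delta$, and the three invariants $\psi,\chi,\nu$ of Eq. (4.3).*

### 1.2 Sources and scope

The quantity (1.1) is an $E_7$ analogue of the mass norm of calibrated geometry. Reducing to a torus and classifying the faces of the unit ball is the method of Dadok, Harvey and Morgan for three-planes in $\mathbb R^6$ [16,17]. The splitting $m=m_++m_-$ is also classical; see [18] for three-forms and [9] for decays of dyons. The bound used on $T^8$ is in the spirit of generalised calibrations [19]. To our knowledge, the formula (1.3) with its criterion (1.2), and the equalities (1.4), are new.

Section 4 starts from two reduction theorems of Krutelevich [11,20], whose work on $E_7$ was motivated by Bhargava's [21]. The invariants $\psi$ and $\chi$ are those of Sen [12]. The further reduction to (1.5), the invariant $\nu$ and the proof of completeness are new.

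Three limitations should be kept in mind.

- For $S<0$, Eq. (1.3) is a multi-particle threshold. We do not exclude non-supersymmetric bound states below it.
- On $T^8$ the masses are algebraic, as in [1], since point particles in three dimensions are not asymptotically flat. Charges outside Result 2 are not treated.
- In Subsection 4.3 we prove the U-duality invariance of a conjectured degeneracy formula. We do not prove the conjecture.

### 1.3 Outline

Section 2 collects the algebra of the particle multiplet. Results 1 and 2 are derived in Section 3, and Result 3 in Section 4. Two maximisation problems are solved in the Appendix.

## 2 The particle multiplet on $T^7$

### 2.1 Charges and Borel generators

We use the Freudenthal description of the **56** [11,14]. Let $J$ be the 27-dimensional split exceptional Jordan algebra, with trace form $(A,B)$, cubic norm $N(A)$ and adjoint $A^\#=\partial N/\partial A$. Set $A\times B=(A+B)^\#-A^\#-B^\#$. On diagonal matrices,

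$$(A,B)=\sum_i a_ib_i,\qquad N(A)=a_1a_2a_3,\qquad A^\#={\rm diag}(a_2a_3,\,a_1a_3,\,a_1a_2).$$

A charge is a quadruple $m=(\alpha,\beta,A,B)\in\mathbb R\oplus\mathbb R\oplus J\oplus J$, and $L$ is the lattice of integral quadruples. In type IIA language $\alpha$ and $\beta$ are the D6 and D0 charges, and

$$[\beta;a_1,a_2,a_3]=(1,\beta,{\rm diag}(a_1,a_2,a_3),0).$$

The group $G=E_{7(7)}(\mathbb R)$ preserves

$$\{m,m'\}=\alpha\beta'-\beta\alpha'+(A,B')-(B,A'),\tag{2.1}$$

$$\Delta(m)=-\big(\alpha\beta-(A,B)\big)^2-4\alpha N(A)-4\beta N(B)+4(A^\#,B^\#).\tag{2.2}$$

The U-duality group is the stabiliser of $L$ in $G$. It agrees with the group generated by T-dualities and torus diffeomorphisms [22]. It contains $E_{6(6)}(\mathbb Z)$, acting on $A$ and $B$ only. For integral $C,D\in J$ it also contains

$$\begin{aligned}U_C\,m&=\big(\alpha+(B,C)+(A,C^\#)+\beta N(C),\ \beta,\ A+\beta C,\ B+A\times C+\beta C^\#\big),\\ U'_D\,m&=\big(\alpha,\ \beta+(A,D)+(B,D^\#)+\alpha N(D),\ A+B\times D+\alpha D^\#,\ B+\alpha D\big).\end{aligned}\tag{2.3}$$

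Any element of the Lie algebra can be written $Y=Y_C+Y_0+Y'_D$. Here $Y_C$ and $Y'_D$ are the parts of (2.3) linear in $C$ and $D$. The term $Y_0$ preserves the four blocks, multiplying $\alpha$ by a number $\lambda$ and $\beta$ by $-\lambda$.

The 133 quadratic forms $\frac12\{m,Ym\}$ are the constraints $k(m)$ of [1]. They vanish on the 1/2-BPS cone $X$, which is the $G$-orbit of $(1,0,0,0)$ together with the origin.

We define the cubic covariant by

$$\{T(m),y\}=-\tfrac12\,d\Delta_m(y)\quad\text{for all }y.\tag{2.4}$$

The map $T$ commutes with $G$ and sends $L$ to $L$. For $m=(\alpha,\beta,A,0)$, Eqs. (2.1)–(2.4) give

$$T(m)=\big(\alpha^2\beta,\ -\alpha\beta^2-2N(A),\ -\alpha\beta A,\ -2\alpha A^\#\big),\tag{2.5}$$

$$\tfrac12\{m,Ym\}=(A^\#,C)+\alpha(A,D)-\lambda\alpha\beta .\tag{2.6}$$

### 2.2 Pairs of half-BPS charges

For $x,y\in X$ one has

$$\Delta(x+y)=-\{x,y\}^2,\qquad T(x+y)=\{x,y\}\,(x-y).\tag{2.7}$$

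By continuity it is enough to check this when $\{x,y\}\neq0$. Use $G$ to set $y=(0,\beta,0,0)$, so that the first entry $\alpha$ of $x$ is non-zero. A real transformation $U'_D$ fixes $y$ and removes the last entry of $x$. The vanishing of (2.6) for all $Y$ then forces $x=(\alpha,0,0,0)$, and (2.7) follows from (2.2) and (2.5).

### 2.3 Central charges

The metric, three-form and six-form on $T^7$ enter through a vielbein $\mathcal V\in G$. The components of the dressed charge $z=\mathcal Vm$ are the shifted charges of [1, §5.6] in an orthonormal frame. We use four-dimensional Planck units. Any $SU(8)$-invariant function of $z$ is U-duality invariant.

We recall some standard facts [4,23]. Under $SU(8)$, $z$ is a complex antisymmetric $8\times8$ matrix, with

$$w\cdot z=\tfrac18{\rm Re}\,{\rm tr}\,w^\dagger z,\qquad\{w,z\}=\tfrac18{\rm Im}\,{\rm tr}\,w^\dagger z,\qquad \mathcal M_0^2=z\cdot z.\tag{2.8}$$

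The cone $X$ consists of the matrices with $zz^\dagger=\mu^2\mathbb 1$ and ${\rm Pf}\,z=\mu^4$ for some $\mu\ge0$.

Any $z$ can be rotated into the space $F\simeq\mathbb C^4$ of skew-diagonal matrices $(z_0,z_1,z_2,z_3)$, with $|z_0|$ the largest modulus. Then

$$\mathcal M_{\rm BPS}=|z_0|,\qquad 64\,\Delta=2\sum_a|z_a|^4-\Big(\sum_a|z_a|^2\Big)^2+8\,{\rm Re}\,z_0z_1z_2z_3,\tag{2.9}$$

and (1.2) becomes

$$S=|z_0|^4-|z_0|^2\big(|z_1|^2+|z_2|^2+|z_3|^2\big)+2\,{\rm Re}\,z_0z_1z_2z_3.\tag{2.10}$$

## 3 Mass formulae in arbitrary backgrounds

### 3.1 Reduction to skew-diagonal constituents

Since $\mathcal V$ preserves $X$ and $\Delta$ and commutes with $T$, we may work with $z$ in place of $m$. Let $X_1$ be the compact set of unit vectors in $X$. Then $\mathcal M$ is the $SU(8)$-invariant norm whose unit ball is the convex hull of $X_1$. The operator norm $\mathcal M_{\rm BPS}$ equals $\mathcal M_0$ on $X$, so the triangle inequality gives $\mathcal M\ge\mathcal M_{\rm BPS}$.

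From now on $z\in F$ and $z\ne0$. The set $X_1$ meets $F$ in the torus

$$\mathbb T=\{u\in\mathbb C^4:\ |u_a|=1,\ \ u_0u_1u_2u_3=1\}.$$

The following two properties of a non-zero $w\in F$ are proved in the Appendix.

- **(a)** The maximum of $w\cdot x$ over $X_1$ is attained on $\mathbb T$.
- **(b)** Either $w\cdot u$ has at most two maximisers on $\mathbb T$, or there is an index $a$ for which all maximisers have the same $u_a$.

Choose a decomposition $z=\sum_i\mu_iu^{(i)}$ with $\mu_i>0$ and $u^{(i)}\in\mathbb T$, such that $\mu=\sum_i\mu_i$ is least. Then $z/\mu$ lies on the boundary of the convex hull of $\mathbb T$. This hull is symmetric and spans $F$, so a supporting hyperplane gives $w\in F$ with

$$w\cdot u\le1\ \text{ on }\mathbb T,\qquad w\cdot z=\mu .$$

By (a), $w\cdot x\le\mathcal M_0(x)$ on all of $X$. Every decomposition in (1.1) therefore has total mass at least $w\cdot z$. Hence $\mathcal M=\mu$, and skew-diagonal constituents are optimal.

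Each $u^{(i)}$ satisfies $w\cdot u^{(i)}=1$, so (b) applies to them. If they share an entry $u_a$, then $\mu=|z_a|\le\mathcal M_{\rm BPS}$. We conclude that

$$\text{either}\quad \mathcal M=\mathcal M_{\rm BPS},\qquad\text{or}\quad z=x+y,\ \ x,y\in X\cap F,\ \ \mathcal M=\mathcal M_0(x)+\mathcal M_0(y).\tag{3.1}$$

### 3.2 When is the Bogomolny bound attained?

Use a phase rotation in $SU(8)$ to make $z_0>0$. Since $z_0=\sum_i\mu_iu^{(i)}_0$, the equality $\mathcal M=z_0$ holds exactly when $z/z_0$ is a convex combination of points of $\mathbb T$ with $u_0=1$.

Set $\zeta_i=z_i/z_0$ and form the Hermitian matrix

$$\Gamma=\begin{pmatrix}1&\zeta_3&\bar\zeta_2\\ \bar\zeta_3&1&\zeta_1\\ \zeta_2&\bar\zeta_1&1\end{pmatrix},\qquad\det\Gamma=\frac S{z_0^4}.\tag{3.2}$$

Let $\mathcal K$ be the compact convex set of positive semi-definite $3\times3$ matrices with unit diagonal. Its rank-one elements correspond precisely to the points of $\mathbb T$ with $u_0=1$. Hence $\mathcal M=z_0$ implies $\Gamma\in\mathcal K$, and so $S\ge0$.

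Conversely, let $S\ge0$. Since $|\zeta_i|\le1$, all principal minors of $\Gamma$ are non-negative, and $\Gamma\in\mathcal K$. A standard dimension count (cf. [24]) now decomposes $\Gamma$.

- If $\Gamma$ has rank two, the Hermitian matrices supported on its range form a four-dimensional real space. Some non-zero $H$ in this space has zero diagonal. The line $\Gamma+tH$ leaves $\mathcal K$ at two matrices of rank one, and $\Gamma$ lies between them.
- If $\Gamma$ has rank three, extend the segment from any rank-one element of $\mathcal K$ through $\Gamma$. It leaves $\mathcal K$ at a matrix of rank at most two.

Thus $\Gamma$ is a convex combination of at most three rank-one elements, and

$$\mathcal M=\mathcal M_{\rm BPS}\iff S\ge0 .\tag{3.3}$$

### 3.3 The non-supersymmetric region

Comparing (2.9) with (2.10) gives $S=16\,d\Delta_z(\hat z)$, where $\hat z=(z_0,0,0,0)$. If $z=x+y$ with $x,y\in X\cap F$, Eqs. (2.4), (2.7) and (2.8) turn this into

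$$S=-32\,\{x,y\}\,\{x-y,\hat z\}=16\,\{x,y\}\;{\rm Im}(x_0\bar y_0).\tag{3.4}$$

Now let $S<0$. By (3.3) the bound is not attained, so the second alternative of (3.1) holds. By (3.4), $\{x,y\}\ne0$, and we order the pair so that it is positive. Equation (2.7) then gives

$$\Delta=-\{x,y\}^2<0,\qquad x-y=\frac{T(z)}{\sqrt{-\Delta}} .$$

Hence $x=\mathcal Vm_+$ and $y=\mathcal Vm_-$. This completes the proof of Result 1.

### 3.4 Limits and integer charges

**Fractions of supersymmetry.** If $|z_1|=|z_0|$, then $S\le-|z_0|^2(|z_2|-|z_3|)^2$. The bound is then attained only when $|z_2|=|z_3|$ and ${\rm Pf}\,z\ge0$. These are the usual 1/4- and 1/2-BPS conditions, on which (1.3) reduces to the formulae of [1]. The 3/8-BPS case $|z_0|=|z_1|=|z_2|>|z_3|$ is allowed by the superalgebra, but always has $S<0$.

**Two centres.** The right-hand side of (3.4) is the combination that appears in Denef's stability condition for a given pair of centres [6]. By Result 1, its sign for the single pair $m_\pm$ decides whether *any* collection of 1/2-BPS constituents reaches the bound.

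For D6 and D0 charges of masses $M_6,M_0>0$ in a vanishing gauge background, $z_a=M_6\pm iM_0$ for all $a$, and $S=-16M_6^2M_0^2$. Thus $\mathcal M=M_6+M_0$. This lies strictly between the bound $(M_6^2+M_0^2)^{1/2}$ and the resonance mass $(M_6^{2/3}+M_0^{2/3})^{3/2}$ quoted in [1, §7.2].

**Other constituents.** A BPS state with $\Delta\ge0$ has mass exactly $\mathcal M$, by Result 1. The extremal non-BPS black holes of [25] have the mass of four 1/2-BPS constituents, hence at least $\mathcal M$. Since $\mathcal M$ is a norm, admitting either kind of object in (1.1) does not lower the minimum.

**Quantised constituents.** For $m\in L$, let $\mathcal M_{\mathbb Z}(m)$ be the minimum (1.1) over $m_i\in X\cap L$. Then

$$\lim_{q\to\infty}\mathcal M_{\mathbb Z}(qm)/q=\mathcal M(m).\tag{3.5}$$

The inequality $\ge$ is immediate. For the converse, rational points are dense in $X$, whose generic point is $\alpha\,(1,N(D),D^\#,D)$. Approximate the optimal constituents within $\epsilon$ by rational ones, multiply by $q$, and round each to a lattice point on its ray. The remainder is a lattice vector of size $O(\epsilon q)+O_\epsilon(1)$. It can be expanded in the 56 weight vectors, which all lie in $X$, at a cost of the same order. Letting $q\to\infty$ and then $\epsilon\to0$ gives (3.5).

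### 3.5 Compactification on $T^8$ and 1/16-BPS charges

For $d=8$ the charges lie in the adjoint **248**, and $X$ is the minimal nilpotent orbit with the origin added. The central charges are the component of $z=\mathcal Vm$ in the **120** of $SO(16)$, and $\mathcal M_{\rm BPS}$ is its largest skew eigenvalue. This is a seminorm equal to $\mathcal M_0$ on $X$, so again $\mathcal M\ge\mathcal M_{\rm BPS}$.

Let $W$ be the space spanned by the momenta $m_I$ and membrane charges $m^{IJ}$. Its conjugates under $E_{8(8)}(\mathbb R)$ fill the nilpotent orbits $A_1,\dots,4A_1$, represented by one to four orthogonal membranes (see the tables in [26]). These are the non-zero solutions of $({\rm ad}\,m)^4=0$. They form a cone of dimension 128, whose generic member is 1/16-BPS and carries exotic charges.

The space $W$ is stable under the triangular factor of the Iwasawa decomposition, because the spectral flows of [1, §5.4] shift each charge only by charges of the same or higher level. If $m=gm'$ with $m'\in W$, decompose $\mathcal Vg=k\,a\,n$. Then $k^{-1}z=(p,\omega)$ lies in $W$. Both $\mathcal M$ and $\mathcal M_{\rm BPS}$ are $SO(16)$ invariant, so we may take $z=(p,\omega)$. Call the supremum in (1.4) $\Sigma$, and write $\gamma=(1-v^2)^{-1/2}$.

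We first show that $\mathcal M\le\Sigma$. Restrict the constituents in (1.1) to flat membranes with transverse momentum. By convex duality, the restricted minimum equals the largest value of $v\cdot p+\varphi(\omega)$, taken over vectors $v$ and two-forms $\varphi$ such that

$$\varphi(\xi)^2+|v_\perp|^2\le1\tag{3.6}$$

for every unit simple bivector $\xi$. Here $v=v_\parallel+v_\perp$ is split along and across the plane of $\xi$. This condition forces $|v|\le1$, and by rescaling it is enough to consider $|v|<1$.

The area of the stretched bivector is given by $|\Lambda_v\xi|^2=\gamma^2(1-|v_\perp|^2)$. So (3.6) says that $\gamma\,\varphi(\xi)\le|\Lambda_v\xi|$. Splitting $\Lambda_v\omega$ into orthogonal simple bivectors gives $\gamma\,\varphi(\omega)\le\|\Lambda_v\omega\|$. Hence $\mathcal M\le\Sigma$.

We next show that $\Sigma\le\mathcal M_{\rm BPS}$. Take the eleven-dimensional anticommutator $\{Q,Q\}$ with energy $\mathcal M_{\rm BPS}$, momentum $p$ and membrane charge $\omega$. It is positive semi-definite, and remains so in a frame moving with velocity $v$. In that frame the energy is $\gamma(\mathcal M_{\rm BPS}-v\cdot p)$ and the spatial membrane charge is $\Lambda_v\omega$.

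Skew-diagonalise $\Lambda_v\omega$, and evaluate $\{Q,Q\}$ on a joint eigenvector of the four commuting matrices $\Gamma_{012},\Gamma_{034},\Gamma_{056},\Gamma_{078}$. The momentum and the charges $Z^{0I}$ do not contribute, since each $\Gamma_{0I}$ and each $\Gamma_I$ anticommutes with one of these four. Choosing the four eigenvalues appropriately gives

$$\gamma\,(\mathcal M_{\rm BPS}-v\cdot p)-\|\Lambda_v\omega\|\ge0 .$$

Altogether $\mathcal M\le\Sigma\le\mathcal M_{\rm BPS}\le\mathcal M$, which proves Result 2.

## 4 Discrete U-duality multiplets on $T^7$

The integer $n=\gcd(m)$ is invariant, so it is enough to classify primitive charges, for which $n=1$. We use two theorems of Krutelevich, also reviewed in [14].

- **Reduction [11].** Every primitive $m\in L$ is U-dual to some $[\beta;a_1,a_2,a_3]$.
- **Smith form [20].** Every integral $A\in J$ is $E_{6(6)}(\mathbb Z)$-equivalent to ${\rm diag}(a_1,a_2,a_3)$ with $a_1\mid a_2\mid a_3$ and $a_1,a_2\ge0$. In this form $a_1=\gcd A$ and $a_1a_2=\gcd A^\#$.

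The resulting form is far from unique. We shall reduce it further, and then show that nothing more can be done.

### 4.1 A spectral flow and the normal form

Apply $U_C$ with $C={\rm diag}(0,0,t)$ to $[\beta;a_1,a_2,a_3]$. By (2.3), this shifts $a_3$ by $t\beta$ and produces $B=t\,{\rm diag}(a_2,a_1,0)$. Remove $B$ by applying $U'_D$ with $D=-B$. Since $N(B)=0$ and $B\times D+D^\#=-B^\#$, the net effect is the flow

$$R_t:\quad[\beta;a_1,a_2,a_3]\ \longmapsto\ [\beta-2ta_1a_2;\ a_1,\ a_2,\ a_3+t\beta-t^2a_1a_2],\qquad t\in\mathbb Z .\tag{4.1}$$

Its inverse is $R_{-t}$. Starting with $A$ in Smith form, we use it three times.

1. Apply $R_1$ and restore the Smith form. The first entry becomes $\gcd(a_1,a_2,a_3+\beta-a_1a_2)=\gcd(a_1,\beta)$, which divides the new D0 charge $\beta-2a_1a_2$. We may therefore assume $a_1\mid\beta$.

2. Apply $R_1$ again. Now $a_1$ divides all three entries, and the third is congruent to $\beta$ modulo $a_2$. The new Smith form begins with $a_1$ and $\gcd(a_2,\beta)$, and the latter divides $\beta-2a_1a_2$. We have reached
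$$[\beta;f_1,f_2,a_3],\qquad f_1\mid f_2,\quad f_2\mid\beta,\quad f_2\mid a_3 .\tag{4.2}$$

3. If $f_2=0$, then $\beta=a_3=0$, which is the first line of (1.5). Otherwise write $\beta=f_2b$ and $a_3=f_2c$. The flow acts as $(b,c)\mapsto(b-2tf_1,\ c+tb-t^2f_1)$, and brings $b$ into the range $-f_1<b\le f_1$.

This proves the existence of the normal form.

### 4.2 A complete set of invariants

For primitive $m$, define

$$\psi=\gcd_{YL\subset L}\tfrac12\{m,Ym\},\qquad\chi=\tfrac12\gcd\big(m\wedge T(m)\big),\qquad T(m)\equiv\nu\,m\pmod{2\chi L}.\tag{4.3}$$

The first gcd runs over the Lie algebra elements that preserve the lattice. Our $\chi$ is half of that in [12].

The last relation needs a comment. Complete $m$ to a basis of $L$. Then $2\chi$ is the gcd of the components of $T(m)$ along the other basis vectors. So $T(m)$ is proportional to $m$ modulo $2\chi$, and the factor $\nu\in\mathbb Z/2\chi\mathbb Z$ is unique. All three quantities are U-duality invariant, because the group preserves $L$ and $\{\,,\}$ and commutes with $T$.

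We now evaluate them on (4.2). If $Y$ preserves $L$, so do its three graded parts, which means that $C$, $D$ and $\lambda$ are integral. All integral $C$ and $D$ occur. So does $\lambda=1$, for $Y=[Y_C,Y'_D]$ with $C=D={\rm diag}(1,0,0)$. Equation (2.6) therefore gives $\psi=\gcd(A,\beta)=f_1$.

Next, Eq. (2.5) gives

$$T(m)-\beta m=-2\big(0,\ \beta^2+N(A),\ \beta A,\ A^\#\big).\tag{4.4}$$

By (4.2), every entry in the bracket is divisible by $f_1f_2$, and one entry of $A^\#$ equals $f_1f_2$. Since the first component of $m$ is 1, we obtain

$$\psi=f_1,\qquad\chi=f_1f_2,\qquad\nu\equiv\beta\pmod{2f_1f_2},\qquad\Delta=-\beta^2-4f_1f_2a_3 .\tag{4.5}$$

If $\chi=0$, we are in the first line of (1.5), and $\psi$ fixes the representative. These are the 1/2- and 1/4-BPS charges. If $\chi\ne0$, then $\psi$ and $\chi$ fix $f_1$ and $f_2$, the class $\nu$ fixes $b$ in its range, and $\Delta=-f_2^2(b^2+4f_1c)$ fixes $c$. Distinct normal forms are thus inequivalent, which proves Result 3.

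It follows that the number of primitive multiplets with a given $\Delta\ne0$ is

$$h(\Delta)=\sum_{f_2^2\mid\Delta}\ \sum_{f_1\mid f_2}\#\Big\{b\bmod2f_1:\ b^2\equiv-\Delta/f_2^2\pmod{4f_1}\Big\}.\tag{4.6}$$

The term $f_2=1$ is the single projective orbit of [11].

The invariant $\nu$ cannot be dropped. Consider the two 1/8-BPS charges

$$m=[125;\,25,25,-125],\qquad m'=[375;\,25,25,-175].\tag{4.7}$$

Both are primitive, with $\Delta=296875$, $\psi=25$, $\chi=625$ and $\gcd T=125$. However, $\nu=125$ and $\nu'=375$ modulo $1250$. They are not U-dual, even if one also allows the reflection $\beta\to-\beta$.

### 4.3 Application to 1/8-BPS degeneracies

Maldacena, Moore and Strominger [27] computed a five-dimensional BPS index for coprime charges and conjectured its general form; see [28, Eq. (3.2)]. The 4D/5D lift [28,29] assigns this index to the charge $[\beta;a_1,a_2,a_3]$ with $\Delta>0$. It can be written

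$$\Omega=\sum_{(s,r)}s\;\hat c(\Delta/s^2),\qquad-\frac{\vartheta_1^2}{\eta^6}=\sum_{j,l}\hat c(4j-l^2)\,q^jy^l,\tag{4.8}$$

where the first sum runs over the pairs of positive integers such that

$$r\mid s,\qquad r\mid\gcd A,\qquad s\mid\beta,\qquad rs\mid\gcd A^\#,\qquad rs^2\mid N(A).\tag{4.9}$$

These conditions are $E_{6(6)}(\mathbb Z)$ invariant. Invariance under $E_{7(7)}(\mathbb Z)$ is a further requirement, since none of $\beta$, $\gcd A$, $\gcd A^\#$ and $N(A)$ is invariant.

By Subsections 4.1 and 4.2, any two U-dual charges of this type are connected by Smith transformations and flows $R_t$. It is therefore enough to test (4.1). If $(s,r)$ obeys (4.9), the flow changes $\beta$ and $a_3$ by multiples of $s$. It then changes $a_1a_3$ and $a_2a_3$ by multiples of $rs$, and $a_1a_2a_3$ by a multiple of $rs^2$. So (4.9) is preserved by $R_t$ and by its inverse, and the set of pairs is a U-duality invariant.

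Evaluating this set on the normal form with (4.5), we find the unique invariant extension of (4.8) to all primitive charges with $\Delta>0$:

$$\Omega(m)=\sum_{\substack{r\mid\gcd(s,\psi),\ \ s\mid\nu\\ rs\mid\chi,\ \ 4rs^2\mid\Delta+\nu^2}}s\;\hat c(\Delta/s^2).\tag{4.10}$$

For $\psi=1$ the conditions reduce to $r=1$ and $s\mid\chi$, and we recover Sen's formula [12], which was restricted to that case. For $\psi>1$ the new invariant matters. The pair $(s,r)=(125,5)$ contributes for the first charge in (4.7) but not for the second, and all other pairs agree. The conjectured indices of these two charges therefore differ by $125\,\hat c(19)\neq0$.

## Appendix A Linear functions on half-BPS charges

### A.1 Proof of property (a)

Both maxima depend continuously on $w\in F$, so we may assume that the $|w_a|$ are distinct. Let $x$ maximise $w\cdot x$ on $X_1$, and vary it by $\delta x=Hx+xH^t$ with $H\in\mathfrak{su}(8)$. Using the antisymmetry of $x$ and $w$, stationarity reads

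$${\rm Re}\,{\rm tr}(Hxw^\dagger)=0\quad\text{for all }H .$$

The anti-Hermitian part of $xw^\dagger$ is then a multiple of the identity, so $xw^\dagger$ is normal. As $x$ is unitary, this means $x\,(w^\dagger w)\,x^\dagger=ww^\dagger$.

For $w\in F$, both $w^\dagger w$ and $ww^\dagger$ equal ${\rm diag}(|w_a|^2)\otimes\mathbb 1_2$. Thus $x$ commutes with this matrix and is block diagonal. Being antisymmetric, it lies in $X_1\cap F=\mathbb T$.

### A.2 Proof of property (b)

If some $w_a$ vanishes, the phase $u_a$ can absorb the constraint $\prod u_a=1$. Every maximiser then has $u_b=w_b/|w_b|$ whenever $w_b\ne0$, which is the second alternative.

Suppose now that all $w_a\ne0$, and put $u_0u_1=e^{it}$, $u_2u_3=e^{-it}$. Then

$$4\,w\cdot u={\rm Re}\big[(\bar w_0+w_1e^{-it})\,u_0\big]+{\rm Re}\big[(\bar w_2+w_3e^{it})\,u_2\big].$$

At fixed $t$ the maximum is $P(t)+Q(t)$, where

$$P=|\bar w_0+w_1e^{-it}|,\qquad Q=|\bar w_2+w_3e^{it}| .$$

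Let $h=\max_t(P+Q)$, attained at $t_0$.

Neither $P$ nor $Q$ vanishes at $t_0$. If $P(t_0)=0$, then $P(t_0\pm\epsilon)=|w_0|\,|\epsilon|+O(\epsilon^2)$, while $Q(t_0+\epsilon)+Q(t_0-\epsilon)\ge2Q(t_0)-O(\epsilon^2)$. This contradicts maximality, and the same argument applies to $Q$. Hence $t_0$ determines $u_0$ and $u_2$, and so the whole of $u$.

It remains to count the values $t_0$. The function

$$\Phi=\big(h^2-(P+Q)^2\big)\big(h^2-(P-Q)^2\big)=(h^2-P^2-Q^2)^2-4P^2Q^2$$

is a non-negative trigonometric polynomial of degree at most two, and it vanishes at each $t_0$. Its zeros are at least double, so there are at most two of them unless $\Phi\equiv0$.

If $\Phi\equiv0$, then $P+Q=h$ for all $t$, so $2hP=h^2+P^2-Q^2$ and $P$ is a real trigonometric polynomial. Its square would then have even degree. But $P^2$ has degree exactly one, because $w_0w_1\ne0$. This case is excluded, and there are at most two maximisers.
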